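# Concurrent games with symmetry, without thinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Winskel proved that thin strategies on thin concurrent games, composed by strict pullback, form a compact closed category. We remove both thinness hypotheses and keep the composition. We identify the least congruence containing weak equivalence. Modulo this congruence, all strong-receptive courteous strategies on all games with symmetry form a compact closed category with a linear exponential comonad, and the original category embeds faithfully in it. We determine exactly which games admit the ordinary copycat strategy, and exactly which are isomorphic to thin concurrent games.

## 1. Introduction

### Known results

Castellan, Clairambault and Winskel [CCW] construct a compact closed category **Tcg**, and from it a cartesian closed category **Cho**. Composition is by strict pullback and hiding, as for games without symmetry. Their central theorem is that weak equivalence of strategies is a congruence. It has two hypotheses:

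- strategies are *thin*;
- games are *thin concurrent games* (tcgs), which carry chosen positive and negative subsymmetries.

They point out that congruence fails if either hypothesis is dropped [CCW, §3.2.1, App. A.3]. Their linear exponential comonad is defined only on negative games and negative strategies. Paquet [Paq] refined the thin model to a cartesian closed bicategory under the same two hypotheses.

Arbitrary games with symmetry have been treated by changing composition to pseudo-pullback, first for saturated strategies [CCW14]. The most general such model is that of Paquet and Winskel [PW], whose strategies are the maps satisfying the unit laws up to weak equivalence. They embed the thin model in theirs and show that two tcg structures on the same game are equivalent [PW, Prop. 8.4].

### The new theorem

A *game* here is any event structure with symmetry and polarity. A *strategy* is any receptive, courteous, ∼-receptive map into a game. Section 2 recalls these notions. Write $x^+$ and $x^-$ for the down-closures of the positive and of the negative events of a configuration $x$.

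**Definition.** A *link* between games $E,E'$ is a set $R$ of polarity-preserving order-isomorphisms from configurations of $E$ to configurations of $E'$ such that:

- **(L1)** $R$ is closed under restriction to subconfigurations, and under composition with symmetries on either side.
- **(L2)** Every configuration of $E$ is a domain, and every configuration of $E'$ is a codomain, of a member of $R$.
- **(L3)** For $\rho:x\to y$ and $\rho':x'\to y'$ in $R$, a bijection $\theta:x\to x'$ is a symmetry iff $\rho'\theta\rho^{-1}$ is.

Strategies $\sigma:S\to A$ and $\sigma':S'\to A$ are *linked*, written $\sigma\approx\sigma'$, if there is a link between $S$ and $S'$ whose members all project to symmetries of $A$.

A game is *race-preserving* [CCW, App. B.3] if, for all symmetries $\theta_1\supseteq^+\theta\subseteq^-\theta_2$, the union $\theta_1\cup\theta_2$ is a symmetry whenever its domain is a configuration.

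Call a game *separable* if a polarity-preserving order-isomorphism $x\to y$ between configurations is a symmetry whenever its restrictions to $x^+$ and $x^-$ are. Race-preserving games are separable, since $x=x^+\cup x^-$ and $x^+\supseteq^+x^+\cap x^-\subseteq^-x^-$.

**Main Theorem.**

1. The relation $\approx$ is the least congruence for composition that contains weak equivalence. On thin strategies over a tcg, it is weak isomorphism.
2. All games and all strategies modulo $\approx$ form a compact closed category **Sym** with a linear exponential comonad. Thus **Sym** models classical multiplicative-exponential linear logic.
3. The ordinary copycat on $A$ admits a symmetry making it a strategy iff $A$ is race-preserving. Race-preserving games and thin strategies form a subcategory **Rp** closed under the structure in (2).
4. **Tcg** embeds fully and faithfully in **Rp** and is closed under that structure. Some 11-event game of **Rp** is not even a retract, in **Rp**, of any tcg.
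5. A game is isomorphic in **Sym** to a tcg iff it is separable.
6. Each of the three categories yields a cartesian closed category. **Cho** embeds in the one for **Tcg**, preserving products and exponentials.

Parts (1) and (2) remove both thinness hypotheses while identifying as few strategies as possible. Part (3) gives the exact range of the ordinary copycat. Part (5) is an existence theorem for tcg structures, complementing the uniqueness theorem of [PW]. Already **Rp** contains strategies outside the model of [PW] (Remark 8.2). Unlike [Paq] and [PW], we prove no higher-dimensional coherence.

**Borrowed ideas.** Links are in the spirit of the bisimulation-like equivalence of [AJM], and of Morita equivalence of groupoids. Our profiles combine $+$-covered configurations [CC] with spans of categories [Mel19, CF]. The saturated copycat is from [CCW14]. Replication guarded by a request move is used on session-type games in [CSY]. For the exponential we claim only the greater generality.

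## 2. Strategies and composition

We use the definitions of [CCW, §§2–3]. Event structures have general consistency predicates, and configurations are finite.

An *isomorphism family* $\tilde E$ is a groupoid of bijections between configurations, called *symmetries*. It is closed under restriction and satisfies *Extension*: a symmetry extends to every larger configuration. Symmetries are order-isomorphisms, and in games they preserve polarity. We write $\subseteq^+$ and $\subseteq^-$ for extensions by events of one polarity.

A *tcg* is a game with two further isomorphism families $\tilde A_+,\tilde A_-\subseteq\tilde A$. They meet only in identities, and $\theta\in\tilde A_\pm$ with $\theta\subseteq^\pm\theta'\in\tilde A$ implies $\theta'\in\tilde A_\pm$.

An *embedding* $x\to y$ is a symmetry from $x$ onto a subconfiguration of $y$. Configurations and embeddings form a category $\mathrm{Emb}(E)$. A configuration is *$+$-covered* if $x=x^+$.

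A *strategy* on $A$ is a map of event structures $\sigma:S\to A$ preserving symmetry and polarity and satisfying the following conditions. They are receptivity, courtesy and ∼-receptivity, the first and last in iterated form.

- **(R)** If $\sigma x\subseteq^-z$, there is a unique $y\supseteq x$ with $\sigma y=z$.
- **(C)** If $s'$ covers $s$, and $s$ is positive or $s'$ is negative, then $\sigma s'$ covers $\sigma s$.
- **(U)** If $\theta\in\tilde S$, and $\theta'\supseteq^-\theta$ is a bijection between configurations with $\sigma\theta'\in\tilde A$, then $\theta'\in\tilde S$.

It is *thin* if each symmetry of $S$ extends uniquely to each positive extension of its domain. Equivalently, positive extensions of identities are identities. A strategy from $A$ to $B$ is one on $A^\perp\parallel B$.

Write $f\sim g$ if $\{(fs,gs):s\in x\}$ is a symmetry for every configuration $x$. A *weak equivalence* between $\sigma$ and $\sigma'$ is a pair of symmetry-preserving maps $f,g$ with $gf\sim\mathrm{id}$, $fg\sim\mathrm{id}$, $\sigma'f\sim\sigma$ and $\sigma g\sim\sigma'$. Over a tcg, it is a *weak isomorphism* if $g=f^{-1}$ and the last two relations hold in $\tilde A_+$.

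Given partial orders on $x_A\parallel x_B$ and $y_B\parallel y_C$, their *gluing* along a bijection $x_B\to y_B$ identifies these two sets and carries the relation generated by both orders. The identified elements are *hidden* and the others *visible*.

Let $\sigma:S\to A^\perp\parallel B$ and $\tau:T\to B^\perp\parallel C$ be strategies. Configurations $x$ of $S$ and $y$ of $T$ are *compatible* if they have the same image in $B$ and their gluing is acyclic. We use these published facts.

- **(F1)** [CCRW] The configurations of the interaction $T\circledast S$ are the compatible pairs, each ordered as its gluing. Hiding gives a receptive courteous map $\tau\odot\sigma$.
- **(F2)** [CCW, §§3.1.4, 3.3.1] Pairs of symmetries between compatible pairs that agree on $B$ form an isomorphism family on $T\circledast S$. Their visible parts form one on $T\odot S$. This needs only ∼-receptivity.
- **(F3)** [CCW, §§3.2–3.3] Composition of thin strategies between tcgs preserves weak isomorphism.
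- **(F4)** [CCW, App. B.3] Every tcg is race-preserving.

For a configuration $z$ of $T\odot S$, let $[z]$ be its down-closure in the interaction.

**Lemma 2.1.** The composite $\tau\odot\sigma$ is a strategy. It is thin if $\sigma$ and $\tau$ are.

*Proof.* By (C), the immediate causes of a visible negative event are visible. So $z\subseteq^-z'$ implies $[z']=[z]\cup z'$. In the situation of (U), a pair of symmetries witnessing $\theta$ therefore extends to one witnessing $\theta'$, by (U) for $\sigma$ and $\tau$.

For thinness, let $\mathrm{id}_z\subseteq^+\theta$ and take a witness of $\theta$ on $[\mathrm{dom}\,\theta]$. We show that it is the identity, one event at a time in causal order. A visible negative event lies in $z$, so it is fixed. Any other event is positive for one of the strategies, and that component is fixed by thinness. If the event is hidden, its other component is then fixed by uniqueness in (R). ∎

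The next lemma is the "weak bipullback" argument of [CCW].

**Lemma 2.2.** Suppose $x,y$ glue acyclically along a symmetry $\theta:(\sigma x)_B\to(\tau y)_B$. Then there are symmetries $\varphi:x\to x'$ and $\psi:y\to y'$ with $(\tau\psi)_B\,\theta=(\sigma\varphi)_B$. In particular $x',y'$ are compatible.

*Proof.* Build $\varphi,\psi$ along a linearisation of the gluing. At a visible event, use Extension. At a hidden event, use Extension in the strategy for which it is positive. The required equation then prescribes a negative extension of the projection of the other symmetry. Lift it by (R) and (U). ∎

## 3. Profiles

A *position* on $A$ is a configuration with a partial order containing the game order, such that:

- its maximal elements are positive;
- each covering pair has polarities $(-,+)$ or is ordered in the game.

For a polarity-preserving order-isomorphism $\rho:x\to y$ between configurations of $A$ and $B$, the *copycat position along $\rho$* is $x\parallel y$ on $A^\perp\parallel B$. Its order is generated by the game order, by $a<\rho a$ for $a$ positive in $A$, and by $\rho a<a$ for $a$ negative in $A$. The *collapse* $x\parallel y\to x$ identifying $a$ with $\rho a$ is monotone. Hence the relation is acyclic, and the covering pairs between the two sides are exactly the pairs $\{a,\rho a\}$.

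A *profile* on $A$ is a category $P$ together with a position $|p|$ for each object and, functorially, a map $|f|$ for each morphism. Each $|f|$ must be an embedding in $A$ and an order-isomorphism of positions onto a down-closed subset. There are two basic examples.

- For a strategy $\sigma$, the profile $\mathsf P\sigma$ consists of the $+$-covered configurations of $S$ and their embeddings, projected to $A$.
- The profile $I_A$ on $A^\perp\parallel A$ is $\mathrm{Emb}(A)$, with $|x|$ the copycat position along $\mathrm{id}_x$.

An *elementary equivalence* is a full, essentially surjective functor $F:P\to Q$ with natural symmetries $\alpha_p:|p|\to|Fp|$ that are order-isomorphisms of positions. Let $\simeq$ be the equivalence relation these generate.

Identifying parallel morphisms $f,g$ with $|f|=|g|$ makes a profile *faithful*. An elementary equivalence induces an equivalence of categories between the faithful quotients, and its quasi-inverse is again elementary. So equivalent faithful profiles are related by a single, fully faithful, elementary equivalence.

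For $P$ on $A^\perp\parallel B$ and $Q$ on $B^\perp\parallel C$, define $Q\circ P$ as follows.

- Objects are triples $(p,\theta,q)$, where $\theta:|p|_B\to|q|_B$ is a symmetry with acyclic gluing.
- Morphisms are pairs of morphisms commuting with the $\theta$'s.
- The position is the visible part of the gluing.

This is a profile. A hidden maximal element would be positive for both sides, so maximal elements are visible and positive. A covering step out of a visible positive element, or into a visible negative one, is a game step and so stays visible. This gives the condition on covering pairs. Finally, a morphism preserves and reflects both generating orders, and its image is down-closed for both.

Let $P\otimes Q$ be the product category, with positions side by side. Both operations respect $\simeq$. For composition, use the functor $(p,\theta,q)\mapsto(Fp,\theta(\alpha_p)_B^{-1},q)$ and its analogue in $q$.

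**Proposition 3.1.** Games and profiles modulo $\simeq$ form a compact closed category.

*Proof.* *Associativity.* Suppose $p,q$ glue acyclically, and glue on a third object $r$. Contracting maximal runs of $p$- and $q$-steps turns a cycle of the triple gluing into a cycle in the gluing of $|(p,\theta,q)|$ with $r$. Conversely, such a cycle expands to one in the triple gluing. The same holds for paths between outer elements. So both bracketings are the profile of acyclic triple gluings.

*Units.* Glue $p$ to the copycat position on $|p|_B$. Write $e'$ for the outer copy of $e\in|p|_B$, and put $e'=e$ for $e\in|p|_A$. The map $e,e'\mapsto e$ to $|p|$ is monotone, and each fibre carries at most one generating step. So the gluing is acyclic, and $d'\le e'$ implies $d\le e$.

Conversely, let $e$ cover $d$ in $|p|$. Either they are ordered in the game, and then so are $d',e'$, or their polarities are $(-,+)$, and then $d'\le d<e\le e'$. So the visible position is $|p|$. The functor $p\mapsto(p,\mathrm{id},|p|_B)$ is fully faithful and essentially surjective. Hence $I_B\circ P\simeq P$, and symmetrically $P\circ I_A\simeq P$.

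*Tensor.* Gluing is componentwise, so interchange holds and $I_A\otimes I_B\cong I_{A\parallel B}$. For an isomorphism of games $h$, let $I_h$ be the identity profile with one side relabelled by $h$. By the unit laws, composing with $I_h$ is relabelling. Naturality and coherence of the structural isomorphisms therefore follow from those of $\parallel$ and of products of categories.

*Duals.* The unit and counit are $I_A$ with both components on one side. Each snake composite consists of four copycat positions glued in a row along symmetries. It is thus $I\circ I\circ I\circ I\simeq I$. ∎

**Lemma 3.2.** $\mathsf P(\tau\odot\sigma)\simeq\mathsf P\tau\circ\mathsf P\sigma$ and $\mathsf P(\sigma\otimes\tau)\cong\mathsf P\sigma\otimes\mathsf P\tau$.

*Proof.* The second claim is immediate. For the first, let $W$ be the full subcategory of $\mathsf P\tau\circ\mathsf P\sigma$ on objects with $\theta=\mathrm{id}$. Its inclusion is essentially surjective by Lemma 2.2.

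The maximal events of $(x,y)\in W$ are visible and positive. So $(x,y)=[z]$ for a $+$-covered $z$.

Conversely, let $z$ be $+$-covered and $[z]=(x,y)$. Suppose $s$ is negative and maximal in $x$. It is not maximal in the gluing, so it is hidden, and its positive partner in $y$ is covered by some event. By (C) this is a causal step of $B$, so $s$ is not maximal in $x$, a contradiction. Thus $x$, and likewise $y$, is $+$-covered.

Taking visible parts is therefore a functor $W\to\mathsf P(\tau\odot\sigma)$ that is bijective on objects and preserves positions. It is full by (F2). ∎

**Lemma 3.3.** $\sigma\approx\sigma'$ iff $\mathsf P\sigma\simeq\mathsf P\sigma'$. Weakly equivalent strategies are linked.

*Proof.* Given a link, choose a member $\rho_x:x\to Fx$ for each $+$-covered $x$. By (L1)–(L3), conjugation by these members is an elementary equivalence.

Conversely, both profiles are faithful, so there is a single elementary equivalence $(F,\alpha)$. Regard $\alpha_u$ as a map $u\to Fu$ and put
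$$R_0=\{\varphi\alpha_u : u\text{ is $+$-covered},\ \varphi\in\tilde{S'}\text{ has domain }Fu\}.\tag{$*$}$$
Naturality, fullness and essential surjectivity give (L1)–(L3) for $R_0$ on $+$-covered configurations.

Let $R$ consist of the bijections $\rho:x\to y$ between configurations that project into $\tilde A$ and satisfy $\rho|x^+\in R_0$. By (C), the order on $x$ is generated by the order on $x^+$ and the game order, so $\rho$ is an order-isomorphism. (L1) is inherited from $R_0$. For (L2), extend a member of $R_0$, or its inverse, using Extension in $A$ and (R). For (L3), condition (U) says that $\theta$ is a symmetry iff both $\theta|x^+$ and $\sigma\theta$ are.

Finally, let $(f,g)$ be a weak equivalence. Maps reflect order within each configuration, and $gf$ acts there as a symmetry. So $f$, and likewise $g$, restricts to order-isomorphisms on configurations. They induce quasi-inverse functors on profiles, with $\alpha=\sigma'f\sigma^{-1}$. ∎

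## 4. The least congruence

A *congruence* is an equivalence relation on the strategies on each game that is preserved by composition. A strategy on $A$ is also regarded as going from the empty game to $A$. By Lemmas 3.2 and 3.3, $\approx$ is a congruence containing weak equivalence. For minimality we generalise the counterexample of [CCW, App. A.3].

Let $D$ consist of two conflicting, symmetric, positive events $a,b$. It is a tcg, with $\tilde D_+=\tilde D$ and $\tilde D_-$ the identities. The thin strategies $\delta_a,\delta_b$, playing only $a$ and only $b$, are weakly isomorphic.

**Lemma 4.1.** If $\sigma_a\approx\sigma_b$ on $A$, there is a strategy $\zeta$ from $D$ to $A$ with $\zeta\odot\delta_c\cong\sigma_c$ for $c=a,b$. It is thin if both $\sigma_c$ are.

*Proof.* Let $R_{ab}$ be the link, $R_{ba}$ its inverse, and $R_{cc}=\tilde S_c$. By (L1) and (L3), these sets together form a groupoid closed under restriction.

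They also satisfy the analogues of Extension and (U). Let $\rho\in R_{cd}$ have domain $x\subseteq x'$, and choose $\rho_1\in R_{cd}$ with domain $x'$. Then $\rho(\rho_1|x)^{-1}\in\tilde S_d$. Apply Extension or (U) to this symmetry and compose with $\rho_1$.

Let $A^0$ be the set of events of $A$ whose down-closure is entirely negative. By (R) and (C), $\sigma_c$ maps the corresponding part of $S_c$ isomorphically onto $A^0$. Rename events so that $S_a\cap S_b=A^0$.

The events of $\zeta$ are $\{a,b\}\cup S_a\cup S_b$, with the evident labels. Put $c$ below all of $S_c\setminus A^0$. The consistent sets are the subsets of $\{c\}\cup X$ with $X$ consistent in $S_c$. The configurations are then the purely negative configurations of $A$, and the sets $\{c\}\cup x$ for $x$ a configuration of $S_c$.

This map is receptive. It is courteous because each new covering pair goes from the negative event $c$ to a minimal event of $S_c\setminus A^0$, which is positive.

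As symmetries take the bijections $\{(c,d)\}\cup\rho$ with $\rho\in R_{cd}$, and their restrictions. The first two paragraphs show that these form an isomorphism family satisfying (U). A nontrivial positive extension of an identity lies in some $R_{cc}$, so thinness is inherited. Composing with $\delta_c$ selects $S_c$ with the symmetry $R_{cc}$. ∎

**Proof of (1).** A congruence containing weak equivalence relates $\delta_a$ to $\delta_b$. By Lemma 4.1 it relates any two linked strategies. If $A$ is a tcg and $\sigma_a,\sigma_b$ are thin and linked, then (F3) applied to $\zeta$ shows that they are weakly isomorphic. The converse is Lemma 3.3. ∎

## 5. Identities

Let $R$ be a link between games $A$ and $B$. A *state* is a triple $(x,\rho,y)$ with $\rho\in R$, $\mathrm{dom}\,\rho\subseteq^+x$ and $\mathrm{cod}\,\rho\subseteq^-y$. Order $x\parallel y$ by the game order and the copycat order along $\rho$. This poset determines the state. Its down-closed subsets are exactly the states componentwise included in $(x,\rho,y)$: the subset $x'\parallel y'$ carries $\rho\cap(x'\times y')$.

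Apply the prime construction for rigid families [CHLW]. Events are the states with a top element, ordered by inclusion. A finite set of events is consistent if it is bounded by a state. Each state is the union of the primes below it, so configurations correspond to states. Labelling each prime by its top element gives a map $K_R$ into $A^\perp\parallel B$.

A symmetry $(x,\rho,y)\to(x',\rho',y')$ is a pair of game symmetries $\varphi:x\to x'$ and $\psi:y\to y'$ with $\rho'=\psi\rho\varphi^{-1}$. These form a groupoid closed under restriction. For Extension to a larger state, extend $\varphi$ and $\psi$ arbitrarily and transport the larger $\rho$, using (L1).

Negative extensions of a state are precisely the negative extensions of $x\parallel y$, with $\rho$ unchanged. This gives (R) and (U). The added causal steps have polarities $(-,+)$, which gives (C). So $K_R$ is a strategy. Its $+$-covered states are the members of $R$, with their copycat positions.

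Write $K_A$ for $K_{\tilde A}$. The functor $x\mapsto\mathrm{id}_x$ shows $I_A\simeq\mathsf PK_A$. All the structural profiles of Proposition 3.1 are thus realised by relabellings of the $K_A$. With Lemmas 3.2 and 3.3, this proves that **Sym** is compact closed.

The *ordinary copycat* on $A$ consists of the states in which $\rho$ is an identity, necessarily on $x\cap y$.

**Proposition 5.1.** Ordinary copycat admits a symmetry making it a strategy iff $A$ is race-preserving. In that case it is a thin strategy with profile $I_A$.

*Proof.* Sufficiency is the argument of [CCW, App. B.3]. Take the symmetries inherited from $K_A$. Only Extension by a positive event needs checking.

Say $a\in x$ is copied into $y$, and put $z=x\cap y$. Apply race-preservation to
$$\varphi|(z\cup\{a\})\ \supseteq^+\ \varphi|z\ \subseteq^-\ \psi.$$
It shows that $\psi\cup\{(a,\varphi a)\}$ is a symmetry. This extension is forced, which gives thinness. Copying into $x$ is dual. The $+$-covered configurations are the $x\parallel x$, so the profile is $I_A$.

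Conversely, suppose some symmetry makes copycat a strategy. Symmetries preserve the covering pairs between the two sides, so their two components agree on $x\cap y$. It follows by induction that $\theta\parallel\theta$ is a symmetry for each $\theta\in\tilde A$: add the negative copy of each new pair by (U), and then its positive copy by Extension.

Now let $\theta_1\supseteq^+\theta\subseteq^-\theta_2$ have domains whose union $u$ is a configuration. By (U), $\theta_1\parallel\theta_2$ is a symmetry. Its extension to $u\parallel u$ has the form $\theta'\parallel\theta'$. Hence $\theta_1\cup\theta_2=\theta'\in\tilde A$. ∎

Race-preserving games are closed under duals and $\parallel$. By Lemma 2.1 and Proposition 5.1, **Rp** is a compact closed subcategory of **Sym**. By (F4) and part (1), forgetting $\tilde A_\pm$ is a fully faithful functor **Tcg** → **Rp** preserving this structure.

## 6. The exponential

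Let $\Gamma=(A_i)_{i\in I}$ be a countable family of games. The game $L\Gamma$ has independent copies of $A_i$, indexed by $(i,n)\in I\times\omega$. Each copy lies above a new negative event, its *guard*, of *sort* $i$. A symmetry sends guards to guards of the same sort and acts between the corresponding copies by symmetries. Put $!A=L((A))$.

If the $A_i$ are race-preserving, so is $L\Gamma$. Indeed, $\theta_1$ adds no guard, so race-preservation applies within each old copy, and only $\theta_2$ acts on new copies.

If the $A_i$ are tcgs, so is $L\Gamma$, as in [CCW, §3.3.4]. Its negative symmetries are those with negative components. Its positive symmetries fix the guards and have positive components.

Let $\Delta=(B_j)_{j\in J}$ be another countable family.

**Dereliction.** To define $d_j:L\Delta\to B_j$, take $K_{B_j}$, or ordinary copycat in the race-preserving case. Place its left side in the copy $(j,0)$. Add that copy's guard, now positive, below all left events and everything above them. Symmetries fix the guard.

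The new covering pairs go from the guard to minimal events of the copy, so they are game steps. No left move is available before the guard is played. Hence $d_j$ is a strategy, and it is thin in the race-preserving case.

**Promotion.** Given strategies $\sigma_j:S_j\to(L\Gamma)^\perp\parallel B_j$, define $\sigma^\dagger$ from $L\Gamma$ to $L\Delta$ on the event structure $L((S_j)_j)$. Call its copies *threads*. Fix an injection $\langle-\rangle:J\times\omega^2\to\omega$. Thread $(j,n)$ plays in the right copy $(j,n)$, and its moves in the left copy $(i,m)$ are relabelled into $(i,\langle j,n,m\rangle)$.

Threads use disjoint copies, so $\sigma^\dagger$ is a symmetry-preserving map. A minimal negative event of $S_j$ lies over a minimal event of $B_j$, because the minimal events of $(L\Gamma)^\perp$ are positive. This gives (C). A negative move either opens a thread or lies in a copy already opened in a unique thread. So (R) and (U) hold thread by thread. So does thinness, if the $\sigma_j$ are thin.

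The same construction applies to profiles $P_j$ whose positions are all nonempty.

- An object of $(P_j)^\dagger$ is a finite family $(p_{j,n})$ with $p_{j,n}\in P_j$.
- A morphism is a sort-preserving injection of index sets, with morphisms between corresponding members.
- The position is the disjoint union of the $|p_{j,n}|$, each above its guard, relabelled as before.

This construction respects $\simeq$. Writing $P^\bullet$ for the full subcategory of nonempty objects, we have $\mathsf P(\sigma^\dagger)\cong((\mathsf P\sigma_j)^\bullet)^\dagger$. So promotion respects $\approx$. Also, $(\mathsf P\sigma)^\bullet$ determines $\mathsf P\sigma$, which is obtained by adjoining an initial object.

**Lemma 6.1.**

- (a) $(\mathsf Pd_j\circ(P_k)^\dagger)^\bullet\simeq P_j$. Hence $d_j\odot\sigma^\dagger\approx\sigma_j$.
- (b) Let $r:J\to I$ be injective with $B_j=A_{r(j)}$. The profile of $(d_{r(j)})_j^\dagger$ is equivalent to $I_{L\Delta}$ with its left side included in $L\Gamma$ along $r$.
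- (c) $\tau^\dagger\odot\sigma^\dagger\approx(\tau_k\odot\sigma^\dagger)_k^\dagger$.

*Proof.* (a) A nonempty object has exactly one hidden guard of $L\Delta$, hence one thread $p\in P_j$. This guard is minimal, so deleting it changes neither acyclicity nor the visible order. Forgetting it and its index is an elementary equivalence onto $I_{B_j}\circ P_j\simeq P_j$.

(b) An object of $(\mathsf Pd_{r(j)})^\bullet$ is a configuration of $B_j$, possibly empty, with its copycat position and a left guard. Finite families of these, with their morphisms, form $\mathrm{Emb}(L\Delta)$. Promotion puts each right guard below its left guard. The result is the copycat position, up to a renaming of left copies, and this renaming is a natural symmetry.

(c) By Lemma 3.2, an object on the left consists of threads $(p_u)_{u\in U}$, threads $(q_v)_{v\in V}$, and a symmetry between their parts in $L\Delta$. The symmetry matches the guard of each $p_u$ with a guard played by exactly one $q_v$. This partitions $U$ into sets $U_v$, and morphisms respect the partitions.

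The gluing is the disjoint union over $v$ of the gluings of $(p_u)_{u\in U_v}$ with $q_v$. Each lies entirely above the guard of $v$, because each $p_u$ lies above a guard played by $q_v$. Regrouping is therefore a fully faithful functor to the profile on the right. It is essentially surjective, since index sets can be made disjoint by isomorphisms. It preserves positions up to renaming left copies. ∎

Define a category **M** whose objects are countable families of games, with
$$\mathbf M(\Gamma,\Delta)=\prod_{j}\mathbf{Sym}(L\Gamma,B_j).$$
Composition is $(\tau_k\odot\sigma^\dagger)_k$ and identities are $(d_j)_j$. By Lemma 6.1, **M** is a category and promotion is a functor $L:\mathbf M\to\mathbf{Sym}$.

The displayed formula is natural in $\Gamma$. So disjoint union is a product in **M**, the empty family is terminal, and $B\mapsto(B)$ is right adjoint to $L$.

The evident isomorphisms $L(\Gamma\sqcup\Gamma')\cong L\Gamma\parallel L\Gamma'$ and $L\emptyset=1$ make $L$ strong symmetric monoidal, as we now check. Let $w$ denote the empty strategy from $L\Gamma$ or $L\Gamma'$ to the empty game $1$. By (b), $L$ sends the projections to $\mathrm{id}\otimes w$ and $w\otimes\mathrm{id}$. So $\sigma\times\tau$ has components $\sigma_j\otimes w$ and $w\otimes\tau_k$. Its promotion is $\sigma^\dagger\otimes\tau^\dagger$, since a family of threads over a disjoint union is a pair of families. This is naturality. By (b) again, $L$ sends the structural isomorphisms of **M** to the corresponding relabellings, which gives coherence.

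A strong symmetric monoidal left adjoint from a cartesian category to a symmetric monoidal closed category induces a linear exponential comonad on the latter [Ben; Mel09, §7]. Here that comonad is $!$. Every construction restricts to **Rp** and **Tcg**. This completes (2), (3) and the first sentence of (4).

**Proof of (6).** Compact closure gives
$$\mathbf M(\Gamma\sqcup\Gamma',\Delta)\cong\mathbf M\big(\Gamma,((L\Gamma')^\perp\parallel B_j)_j\big),$$
naturally in $\Gamma$. So **M** is cartesian closed, as are its versions for **Rp** and **Tcg**.

For a countable negative arena $A$, let $\Gamma_A$ list, for each root, the expansion of the arena strictly above that root. Then $L\Gamma_A$ is the expanded arena of [CCW], and product and arrow arenas give the products and exponentials above.

A morphism of **Cho** is a thin strategy $\sigma:L\Gamma_A\to L\Gamma_B$ with binary conflict that is negative and single-threaded. This means that its event structure is a disjoint union of threads, one above each right guard, with no conflict between threads. It remains to show that $\sigma\approx(d_j\odot\sigma)_j^\dagger$.

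Let $P_j$ be the profile of nonempty $+$-covered configurations within one thread of sort $j$, with the guard deleted from positions. Within a configuration, different threads use different copies in the game. So splitting into threads gives a functor $\mathsf P\sigma\to(P_j)^\dagger$ preserving positions up to renaming copies.

This functor is essentially surjective. By (U) and Extension, finitely many given thread configurations can be moved to distinct guards, and their union is then consistent.

It is also full. Consider a union of threadwise symmetries, which projects to a game symmetry, and build it in causal order. Negative steps are allowed by (U). At a positive step some extension exists, and by restriction to the thread and thinness it is the prescribed one.

Thus $\mathsf P\sigma\simeq(P_j)^\dagger$, and Lemma 6.1(a) gives the claim. Since $L$ is faithful by the same lemma, $\sigma\mapsto(d_j\odot\sigma)_j$ is the required embedding. ∎

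## 7. Which games are isomorphic to tcgs

The construction lets each player keep private names for the part of the history on which their own moves depend.

**Theorem 7.1.** Every separable game $A$ is linked to a tcg $\hat A$.

*Proof.* A *named configuration* is a triple $t=(x,p,n)$, where $p$ and $n$ are symmetries of $A$ with domains $x^+$ and $x^-$. It restricts to subconfigurations of $x$. An *isomorphism* $t\to t'$ is a symmetry $\theta:x\to x'$ with $p'\theta=p$ on $x^+$ and $n'\theta=n$ on $x^-$.

The events of $\hat A$ are the isomorphism classes of named configurations having a top element, with the polarity of that element. Define $\varepsilon_t:x\to\hat A$ by sending $a$ to the class of $t|[a]$, where $[a]$ is the down-closure of $a$. This map is injective, because $p$ and $n$ are and $x=x^+\cup x^-$. Isomorphisms commute with the maps $\varepsilon$.

Declare the events below $\varepsilon_t(a)$ to be those of $\varepsilon_t([a])$. Declare a set consistent if it lies in the image of some $\varepsilon_t$. This defines an event structure. Its configurations are the images of the $\varepsilon_t$, and each $\varepsilon_t$ is an order-isomorphism onto its image.

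*Claim. If $\varepsilon_t$ and $\varepsilon_{t'}$ have the same image, then $f=\varepsilon_{t'}^{-1}\varepsilon_t$ is an isomorphism $t\to t'$.*

For each $a$ there is an isomorphism $t|[a]\to t'|[fa]$. It commutes with $\varepsilon$, so it equals $f|[a]$. Letting $a$ range over positive events gives $p'f=p$ on $x^+$. Hence $f|x^+=p'^{-1}p$ is a symmetry. Likewise $f|x^-=n'^{-1}n$ is a symmetry. Separability makes $f$ a symmetry, which proves the claim.

The symmetries of $\hat A$ are the maps $\varepsilon_{t'}\theta\varepsilon_t^{-1}$ with $\theta:x\to x'$ in $\tilde A$. Call such a symmetry *negative* if $p'\theta=p$ on $x^+$, and *positive* if $n'\theta=n$ on $x^-$. By the claim, these conditions do not depend on the presentations $t,t'$. So all three families are groupoids closed under restriction.

For Extension, present the larger configuration by $(y,p_1,n_1)$ and take $t$ to be its restriction. Extend $\theta$ to $\theta_1:y\to y'$. Extend $p'$ to $y'^+$ and $n'$ to $y'^-$ by Extension in $A$. For the negative family, choose the extension of $p'$ to be $p_1\theta_1^{-1}$. For the positive family, choose that of $n'$ to be $n_1\theta_1^{-1}$.

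A symmetry that is both positive and negative comes from an isomorphism of named configurations, so it is an identity. A negative extension leaves $x^+$ unchanged, so it keeps a negative symmetry negative. The positive case is dual. Thus $\hat A$ is a tcg.

Finally, the maps $\varepsilon_t$ form a link. (L1) holds because names can be restricted and transported along symmetries. (L2) holds because $x$ can be named by identities. (L3) follows from the claim. ∎

**Theorem 7.2.** Two games are isomorphic in **Sym** iff they are linked.

*Proof.* Let $R$ be a link between $A$ and $B$. An object of $\mathsf PK_{R^{-1}}\circ\mathsf PK_R$ is given by $\rho,\rho'\in R$ and a symmetry $\theta$ between their codomains. Its position is copycat along the symmetry $\rho'^{-1}\theta\rho$. By (L1)–(L3), this defines an elementary equivalence onto $\mathsf PK_A$. The other composite is similar.

Conversely, let $P,Q$ be the profiles of mutually inverse strategies. Every position of $Q\circ P$ or $P\circ Q$ is a copycat position. We first show the same for $P$.

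Take an object $(p,q,p')$ of $P\circ Q\circ P$, with successive interfaces $x,y,x',y'$. In the gluing of $p$ and $q$, let $J_a$ be the interval between $a\in x$ and its copy in $x'$. By the collapse, if an element of $J_a$ is below or equal to an element of $J_{a'}$, then $a\le a'$. In particular these intervals are disjoint. Each meets $y$, so $\#x\le\#y$. The same argument for $(q,p')$ gives $\#y\le\#x'=\#x$.

Hence each $J_a$ meets $y$ in exactly one element $f(a)$, and $f:x\to y$ is a bijection with monotone inverse. Similarly there is a monotone bijection $x'\to y$. Since $x\cong x'$, counting comparable pairs shows that $f$ is an order-isomorphism.

Each $J_a$ has three elements, so $a$ and $f(a)$ form a covering pair of $p$. Its polarities are $(-,+)$, so $f$ preserves polarity. Every covering pair of $p$ between the two sides has polarities $(-,+)$ and goes from some $J_a$ to some $J_{a'}$ with $a\le a'$. It therefore belongs to the copycat order along $f$. So $|p|$ is a copycat position.

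By the unit computation in Proposition 3.1, the position of the triple is then a copycat position too. Since $P\simeq P\circ Q\circ P$, all positions of $P$ are copycat positions. The same holds for $Q$.

It follows that all gluings of objects of $P$ and $Q$ are acyclic, and that all their composites are faithful. So $Q\circ P\simeq I_A$ implies that the left projection $Q\circ P\to\mathrm{Emb}(A)$ is an equivalence of categories. Likewise the left projection $P\circ Q\to\mathrm{Emb}(B)$ is an equivalence, and hence so is $(p,q,p')\mapsto p$. In the chain of projections
$$P\circ Q\circ P\longrightarrow Q\circ P\longrightarrow P\longrightarrow\mathrm{Emb}(A),$$
both composites of two consecutive functors are equivalences. Hence all three functors are. Symmetrically, the right projection $P\to\mathrm{Emb}(B)$ is an equivalence.

The order-isomorphisms $|p|_A\to|p|_B$ are natural in $p$, because morphisms preserve covering pairs. We obtain an equivalence $F:\mathrm{Emb}(A)\to\mathrm{Emb}(B)$ with natural polarity-preserving order-isomorphisms $x\to Fx$. Formula $(*)$, taken over all configurations, gives a link. ∎

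**Proof of (5).** By (L1)–(L3), separability is invariant under links. Tcgs are separable by (F4). Now apply Theorems 7.1 and 7.2. ∎

For example, take two interchangeable copies of $\ominus\parallel\oplus$, the game of [CCW, App. A.4]. The bijection $\{\ominus_1,\oplus_1\}\to\{\ominus_1,\oplus_2\}$ violates separability. So this object of **Sym** is isomorphic to no object of **Rp**.

## 8. Rp is strictly larger than Tcg

Let $H$ have two conflicting positive events $a,b$. Above $a$ put negative events indexed by $\mathbb Z/4$, and above $b$ negative events indexed by $\mathbb Z/5$. Two distinct events above the same root conflict unless their indices are consecutive. The symmetries are the order-isomorphisms preserving the successor relation on indices.

This 11-event game is race-preserving, since only the empty configuration has a positive extension, and it has no negative one. Let $N$ be the same structure with all events negative. It is a tcg, with $\tilde N_-=\tilde N$ and $\tilde N_+$ the identities.

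For $c=a,b$, define a thin strategy $\kappa_c$ from $N$ to $H$. It plays $c$ on each side, as $c_L$ and $c_R$. It answers each negative event $i_R$ above $c_R$ by $i_L$ above $c_L$. Its symmetries are the restrictions of rotations of the indices. The order-isomorphisms preserving sides and successors form a link, so $\kappa_a\approx\kappa_b$.

**Proposition 8.1.** $H$ is not a retract of a tcg in **Rp**.

*Proof.* Suppose $T$ is a tcg and $\alpha:H\to T$, $\beta:T\to H$ are thin, with $\beta\odot\alpha\approx\mathrm{id}$.

In a strategy from $N$, call $(s_k)_{k\in\mathbb Z/n}$ an *$n$-cycle* if each $\{s_k,s_{k+1}\}$ is consistent and the label of $s_{k+1}$ is the successor in $N$ of the label of $s_k$.

The strategies $\mu_c=\alpha\odot\kappa_c$ are thin, linked, and play on a tcg. By (1) they are weakly isomorphic, and a weak isomorphism preserves cycles. Cycle lengths are divisible by 4 in $\mu_a$ and by 5 in $\mu_b$, hence by 20 in both.

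A cycle in $\gamma=\beta\odot\mu_a$ projects to one in $\mu_a$, so its length is also divisible by 20. But $\gamma$ is thin and linked to $\kappa_a$. We use this to find a cycle of length 4 or 5.

A member of the link sends $a_L,a_R,0_R,1_R,0_L,1_L$ to events $l,r,t_0,t_1,s_0,s_1$ of $\gamma$. Let $n$ be 4 or 5 according as $r$ is labelled $a$ or $b$. By (R), $t_0,t_1$ extend to a sequence $(t_k)_{k\in\mathbb Z/n}$ of negative events above $r$ with successive labels.

By (U), Extension and thinness, there is a unique $s_k$ such that the map fixing $l,r$ and sending $(t_0,s_0)$ to $(t_k,s_k)$ is a symmetry. For $k=1$ this is the given $s_1$, by (L3) applied to the rotation in $\kappa_a$.

By (U), the map fixing $l,r$ and sending $(t_0,t_1)$ to $(t_k,t_{k+1})$ is a symmetry. Extend it to $s_0,s_1$. By uniqueness it sends them to $s_k,s_{k+1}$. So these two events are consistent and have successive labels. Thus $(s_k)$ is an $n$-cycle, a contradiction. ∎

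This completes part (4) and the proof of the Main Theorem.

**Remark 8.2.** Consider the thin strategy on $H$ whose only positive event is $a$. Its composite with the saturated copycat $K_H$, by pullback or by pseudo-pullback, can also play $b$ and then accepts the five events above $b$. A weak equivalence with the original strategy would give a successor-preserving map $\mathbb Z/5\to\mathbb Z/4$, which does not exist. So this morphism of **Rp** fails the unit law that defines the strategies of [PW].
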